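\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\title{Second-Order Bounds for Coupon Colorings of Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coupon coloring number $\chi_c(G)$ is the largest number of colors with which the vertices of $G$ can be colored so that every neighborhood contains every color. We prove that, as $d\to\infty$, every $d$-regular graph has $\chi_c(G)\ge d/(\log d-(1-o(1))\log\log\log d)$, and that almost every $d$-regular graph has $\chi_c(G)=d/(\log d-2\log\log d+o(1))$. We also show that random regular graphs do not minimize $\chi_c$. The first result rests on an improvement, by an unbounded additive term, of Lov\'asz's bound on the ratio between the transversal number and the fractional transversal number of a hypergraph.
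\end{abstract}

\section{Introduction}

A coloring of the vertices of a graph $G$ from $[k]=\{1,\dots,k\}$ is a \emph{$k$-coupon coloring} if all $k$ colors appear in the neighborhood $\Gamma(v)$ of each vertex $v$. The largest such $k$ is the \emph{coupon coloring number} $\chi_c(G)$, also known as the total domatic number. A \emph{transversal} of a hypergraph is a set of vertices meeting every edge, so $\chi_c(G)$ is the largest number of pairwise disjoint transversals of the hypergraph of neighborhoods of $G$. Our hypergraphs are finite, with nonempty and possibly repeated edges, and logarithms are natural.

Chen, Kim, Tait and Verstraete~\cite{CKTV} proved that every $d$-regular graph has $\chi_c(G)\ge(1-o(1))d/\log d$, and that almost every $d$-regular graph has $\chi_c(G)\le(1+o(1))d/\log d$. The analogous problem for closed neighborhoods was treated by Feige, Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS} and by Yuster~\cite{Yu}. The best lower bound we know of is due to Bollob\'as, Pritchard, Rothvo\ss{} and Scott~\cite{BPRS}. They showed that a hypergraph of maximum degree $\Delta$ and minimum edge size $r$ has $r/(\log\Delta+O(\log\log\Delta))$ disjoint transversals. For $d$-regular graphs this gives $\chi_c(G)\ge d/(\log d+O(\log\log d))$.

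\subsection{Regular graphs}

Our main theorem takes the general lower bound past $d/\log d$, and determines $d/\chi_c(G)$ to within $o(1)$ for random regular graphs.

\begin{theorem}\label{main}
Let $\delta>0$, and let $d$ be sufficiently large in terms of $\delta$.
\begin{enumerate}
\item Every $d$-regular graph $G$ satisfies
\[ \chi_c(G)\ge\frac{d}{\log d-(1-\delta)\log\log\log d}. \]
\item With probability tending to $1$ as $n\to\infty$ with $dn$ even, a uniformly random $d$-regular graph $G$ on $n$ vertices satisfies
\[ \frac{d}{\log d-2\log\log d+\delta}\le\chi_c(G)\le\frac{d}{\log d-2\log\log d-\delta}. \]
\end{enumerate}
\end{theorem}

The expression $\log d-2\log\log d$ is the first moment threshold for a single dominating set, familiar from binomial random graphs (see Glebov, Liebenau and Szab\'o~\cite{GLS}). The content of the second statement is that the whole vertex set can be partitioned into sets of essentially this size. Random regular graphs minimize $\chi_c$ to first order, by~\cite{CKTV}. The next theorem shows that they do not do so to second order.

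\begin{theorem}\label{example}
There is a constant $C$ such that for every large $d$, some $d$-regular graph $G$ has
\[ \chi_c(G)\le\frac{d}{\log d-\log\log d-\log\log\log d-C}. \]
\end{theorem}

A gap remains between Theorem~\ref{main}.1 and Theorem~\ref{example}, so we do not determine the second-order term for the worst regular graphs.

\subsection{Transversals of hypergraphs}

Let $\tau(H)$ be the minimum size of a transversal of $H$. Let $\tau^*(H)$ be the minimum total weight of a nonnegative weighting of the vertices in which every edge has weight at least $1$. Lov\'asz~\cite{Lo} proved that $\tau/\tau^*\le 1+\frac12+\dots+\frac1\Delta$ when $H$ has maximum degree $\Delta$. The improvements in terms of $\Delta$ that we know of, for this ratio or for approximation algorithms, save a bounded amount; see the accounts of Berger and Holzman~\cite{BH} and of Gupta, Lee and Li~\cite{GLL}. In the other direction, random hypergraphs can have $\tau/\tau^*\ge\log\Delta-O(\log\log\Delta)$, as shown by Moreira and Kohayakawa~\cite{MK}.

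These upper bounds do not provide even one color class as small as Theorem~\ref{main}.1 requires. We prove the following.

\begin{theorem}\label{hyper}
Let $\Delta$ be sufficiently large, let $H$ be a hypergraph of maximum degree at most $\Delta$, and put
\[ L(\Delta)=\log\Delta-\log\log\log\Delta+10\log\log\log\log\Delta. \]
\begin{enumerate}
\item We have $\tau(H)\le L(\Delta)\,\tau^*(H)$.
\item If all edges have size at least $r$, where $r\ge(\log\Delta)^{11}$, then $H$ has at least $r/L(\Delta)$ pairwise disjoint transversals.
\end{enumerate}
\end{theorem}

Theorem~\ref{main}.1 follows by applying the second statement to the hypergraph of neighborhoods, with $r=\Delta=d$. We prove Theorem~\ref{example} in Section~\ref{sec:example} and collect our tools in Section~\ref{sec:tools}. Theorem~\ref{main}.2 is proved in Section~\ref{sec:random}, and Theorem~\ref{hyper} in Section~\ref{sec:hyper}. The three proofs are independent, and each has its own notation.

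\section{Graphs with small coupon coloring number}\label{sec:example}

{\bf Proof of Theorem \ref{example}.} As in~\cite{BPRS}, we replicate the vertices of a random hypergraph. We take that hypergraph to be very small, so that it has few candidate transversals.

Let $\ell=\lceil\log d\rceil$ and $L=\log d-\log\log d-\log\log\log d-C_0$, where $C_0$ is a large constant, and let $t=\lceil L\ell\rceil\le\ell^2$. Take $d$ independent random partitions of a set of $\ell^3$ points into $\ell$ blocks of size $\ell^2$. A fixed $t$-set misses a given block with probability
\[ q=\prod_{0\le i<\ell^2}\Bigl(1-\frac{t}{\ell^3-i}\Bigr)=\Theta(e^{-L}), \]
with absolute implied constants. It misses two given blocks of the same partition with probability at most $q^2$. Hence it misses some block of a given partition with probability at least $\ell q-\binom\ell2q^2\ge\ell q/2$. The expected number of $t$-sets meeting all $d\ell$ blocks is therefore at most
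\[ \ell^{3t}e^{-d\ell q/2}\le\exp\bigl(3\ell^2\log\ell-\Omega(e^{C_0}\ell^2\log\ell)\bigr)<1. \]
Fix partitions for which there is no such set. Replace each point by $\lceil d/\ell^2\rceil$ copies, and shrink each enlarged block to exactly $d$ elements. The resulting hypergraph has maximum degree at most $d$, at most $\ell(d+\ell^2)$ vertices, and no transversal with fewer than $L\ell$ vertices. So it has at most $(d+\ell^2)/L\le d/(L-1)$ disjoint transversals.

Its incidence graph has maximum degree $d$, and is thus a subgraph of a $d$-regular graph $G$. The vertices representing edges already have degree $d$, so they have the same neighborhoods in $G$. Hence $\chi_c(G)\le d/(L-1)$. \qed

\section{Probabilistic tools}\label{sec:tools}

We use the local lemma of Erd\H os and Lov\'asz, and two standard inequalities for independent variables.

\begin{theorem}[Local Lemma \cite{EL}]
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D$ others. If $ep(D+1)\le1$, then with positive probability none of them occurs.
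\end{theorem}

\begin{theorem}[Chernoff bound; see \cite{BLM}]
Let $X$ be a sum of independent variables with values in $[0,c]$, and let $0<\epsilon\le1$. If $\EE X\le M$ then $\PP(X\ge(1+\epsilon)M)\le e^{-\epsilon^2M/(3c)}$. If $\EE X\ge M$ then the same bound holds for $\PP(X\le(1-\epsilon)M)$.
\end{theorem}

\begin{theorem}[Efron--Stein inequality; see \cite{BLM}]\label{ES}
If a random subset $S$ of a finite set contains each element $y$ independently with probability $q_y$, then every real function $\Phi$ satisfies
\[ \operatorname{Var}\Phi(S)\le\sum_yq_y\,\EE\bigl[(\Phi(S)-\Phi(S\cup\{y\}))^2\bigr]. \]
\end{theorem}

We also use optional stopping and Doob's inequality: a nonnegative martingale of mean at most $1$ ever reaches $z$ with probability at most $1/z$.

In the \emph{configuration model}, each of $n$ vertices carries $d$ half-edges, and the half-edges are matched uniformly at random. For fixed $d$, a property that holds in this model with probability tending to $1$ also does so for the uniformly random $d$-regular graph~\cite{Wo}.

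\begin{theorem}[{\cite[Theorem 2.19]{Wo}}]\label{switch}
If a function $Y$ of the configuration changes by at most $c$ when two pairs of the matching exchange partners, then $\PP(|Y-\EE Y|\ge t)\le2\exp(-t^2/(2dnc^2))$.
\end{theorem}

\begin{theorem}[{see \cite[Theorem 4.16]{HLW}}]\label{expand}
For each $d\ge3$ there is $\epsilon>0$ such that, with probability tending to $1$, every set $S$ of at most $\epsilon n$ vertices of a random $d$-regular graph satisfies $|\Gamma(S)|\ge(d-3)|S|$, where $\Gamma(S)=\bigcup_{v\in S}\Gamma(v)$.
\end{theorem}

\section{Proof of Theorem \ref{main}.2}\label{sec:random}

The upper bound is a first moment calculation. The lower bound follows a scheme known from the chromatic number: a second moment calculation over overlap matrices~\cite{AM,AN}, amplification by concentration~\cite{Fr}, and the repair of a small set of vertices~\cite{Lu}. The main work is in Lemma~\ref{overlap}.

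We write $\mathsf H$ for entropy, $D(\cdot\|\cdot)$ for relative entropy, and $D(\rho)$ for the relative entropy of $\rho$ with respect to the uniform distribution. Exponents in $n^{O(1)}$ may depend on $d$. Asymptotic notation not involving $n$ refers to $d\to\infty$ with $\delta$ fixed.

\medskip
{\bf Labelings in the configuration model.} Fix a labeling $\sigma:[n]\to\Omega$ with empirical distribution $\rho$, where $\Omega$ is a fixed finite set. The \emph{view} of a configuration is the array $y\in\Omega^{[n]\times[d]}$ in which $y_{v,i}$ is the label of the vertex at the other end of the $i$th half-edge of $v$. The \emph{type} of an array is the empirical distribution $\pi$ of the pairs $(\sigma(v),y_{v,i})$. An array can be the view exactly when $\pi$ is symmetric and all the numbers $dn\pi(a,a)$ are even. By Stirling's formula, it is then the view with probability
\begin{equation}\label{view}
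\frac{\prod_{a<b}(dn\pi(a,b))!\,\prod_a(dn\pi(a,a)-1)!!}{(dn-1)!!}=n^{\pm O(1)}e^{-dn\mathsf H(\pi)/2}.
\end{equation}

\begin{lemma}\label{types}
For $\cE\subseteq\Omega^d$, the probability that every row of the view lies in $\cE$ is at most
\[ n^{O(1)}\sup\exp\Bigl(n\sum_a\rho(a)\Bigl[\log\rho_a^{\otimes d}(\cE)-\frac d2D(\rho_a\|\rho)\Bigr]\Bigr), \]
where the supremum is over families of distributions $\rho_a$ on $\Omega$ with $\sum_a\rho(a)\rho_a=\rho$.
\end{lemma}

\begin{proof}
There are $n^{O(1)}$ symmetric types $\pi(a,b)=\rho(a)\rho_a(b)$. If the entries $y_{v,i}$ are drawn independently from $\rho_{\sigma(v)}$, each array of type $\pi$ has probability $e^{-dn(\mathsf H(\pi)-\mathsf H(\rho))}$. So at most $e^{dn(\mathsf H(\pi)-\mathsf H(\rho))}\prod_a\rho_a^{\otimes d}(\cE)^{n\rho(a)}$ arrays of this type have all their rows in $\cE$. Multiply by \eqref{view}, and use $2\mathsf H(\rho)-\mathsf H(\pi)=\sum_a\rho(a)D(\rho_a\|\rho)$.
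\end{proof}

{\bf The upper bound.} Let $L=\log d-2\log\log d-\delta$. If $\chi_c(G)>d/L$, then some set of $pn=\lfloor Ln/d\rfloor$ vertices meets every neighborhood. Apply Lemma~\ref{types} to the indicator function of a set of this size, noting that $\rho_0(1)\le p/(1-p)$. The expected number of such sets is at most
\[ n^{O(1)}\exp\Bigl(n\Bigl[p\log\frac ep-(1-p)\Bigl(1-\frac p{1-p}\Bigr)^d\Bigr]\Bigr). \]
The quantity in square brackets is $(1-e^\delta+o(1))(\log d)^2/d<0$, which proves the upper bound.

\medskip
{\bf Two coupon collector estimates.} For the lower bound, put
\[ k=\Bigl\lceil\frac d{\log d-2\log\log d+\delta}\Bigr\rceil+6, \]
and from now on let $L=d/k$. Then $L\sim\log k$ and $ke^{-L}\sim e^{-\delta}\log k$. We may therefore fix $\beta=\beta(\delta)\in(0,1/4)$ such that $ke^{-L}\le(1-4\beta)\log k$ for all large $d$. A sequence of samples \emph{misses} a set if no sample lies in it.

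\begin{lemma}\label{miss}
Let $\rho$ be a distribution on a finite set, and let $\cC$ be a family of at most $2k$ subsets $C$, each with $|d\rho(C)-L|\le2$. Take $j$ independent samples from $\rho$, where $d-k\le j\le d$, and let $E_r$ be the event that they miss at most $r$ members of $\cC$. If $0\le r\le4$ and $Q$ is a set with $\rho(Q)\le4/k$, then
\[ \PP(E_r\text{ holds and }Q\text{ is missed})=O\bigl(L^re^{-d\rho(Q)}\bigr)\PP(E_0). \]
\end{lemma}

\begin{proof}
Let $f_i$ be the probability of $E_r$ for $i$ samples from $\rho$ conditioned to avoid $Q$. When $E_r$ holds, it is witnessed by at most $2k$ of the samples. Deleting a random sample therefore shows that $f_{i-1}\ge(1-2k/i)f_i$. By Markov's inequality, with probability at least $1/2$ at most $8L$ of our $j$ samples lie in $Q$. Hence $\PP(E_r)\ge\frac12(1-3/L)^{8L}f_j=\Omega(f_j)$, and
\begin{equation}\label{missQ}
\PP(E_r\text{ holds and }Q\text{ is missed})=(1-\rho(Q))^jf_j=O(e^{-d\rho(Q)})\PP(E_r).
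\end{equation}
It remains to show that $\PP(E_{r+1})=O(L)\PP(E_r)$. Let $E_r^C$ be the event $E_r$ for the family $\cC\setminus\{C\}$. By \eqref{missQ}, given $E_r^C$ the set $C$ is missed with probability $O(e^{-L})$. In particular $\PP(E_r^C)\le2\PP(E_r)$. Summing over $C$ gives $\PP(E_{r+1}\setminus E_r)=O(ke^{-L})\PP(E_r)=O(L)\PP(E_r)$.
\end{proof}

Let $P_t$ be the probability that $d$ uniform samples from $[k]$ include every element of $[k-t]$.

\begin{lemma}\label{drop}
Uniformly for $0\le t\le k$, we have $P_t\le P_0\exp((1+o(1))te^{-L})$.
\end{lemma}

\begin{proof}
Fix $t<k$, and let $f_i$ be the probability that $i$ uniform samples from $[k]\setminus\{k-t\}$ include every element of $[k-t-1]$. Then $P_{t+1}-P_t=(1-1/k)^df_d\le e^{-L}f_d$. The difference $f_{i+1}-f_i$ is $1/(k-1)$ times the probability that $i$ samples miss exactly one required element. By Lemma~\ref{miss} with $Q=\emptyset$, it is $O(L/k)f_i$ for $d-k\le i<d$. Thus $f_{d-\lfloor L^2\rfloor}=(1-o(1))f_d$. Among $d$ uniform samples from $[k]$, the element $k-t$ appears at most $L^2$ times with probability $1-o(1)$, so $P_{t+1}\ge(1-o(1))f_d$. Hence $P_t\ge(1-(1+o(1))e^{-L})P_{t+1}$, and the lemma follows.
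\end{proof}

{\bf Pairs of colorings.} A \emph{line} is a row or a column of $[k]^2$. For a distribution $\rho$ on $[k]^2$ with marginals $\rho'$ and $\rho''$, put $D_*(\rho)=D(\rho')+D(\rho'')$.

\begin{lemma}\label{overlap}
For every distribution $\rho$ on $[k]^2$, the probability that $d$ independent samples from $\rho$ meet every line is at most $P_0^2\exp\bigl(D(\rho)+O(L^7)D_*(\rho)\bigr)$.
\end{lemma}

\begin{proof}
Write $D=D(\rho)$, $D_*=D_*(\rho)$ and $\varphi(x)=x\log x-x+1$. Then
\[ D=\frac1{k^2}\sum_{i,j}\varphi(k^2\rho_{ij}),\qquad D_*=\frac1k\sum_{\text{lines }C}\varphi(k\rho(C)). \]
We use the bounds
\begin{equation}\label{phi}
\varphi(x)\ge\frac{(x-1)^2}{2\max(x,1)},\qquad\text{and hence}\qquad\varphi(x)\ge\frac\epsilon4|x-1|\quad\text{if }\epsilon\le\min(1,|x-1|).
\end{equation}

Discard every line $C$ with $|d\rho(C)-L|>1$. Each of these contributes at least $1/(4L^2k)$ to $D_*$. Discard also every column containing an entry larger than $(1-\beta)/k$. Each such entry contributes at least $(1-2\beta)(\log k)/k$ to $D$. So the number $t$ of discarded lines satisfies
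\begin{equation}\label{tbound}
\frac tk\le4L^2D_*+\frac D{(1-2\beta)\log k}.
\end{equation}
Let $\cC$ be the family of remaining lines. Let $\bar\rho$ be the uniform distribution, $h=\rho-\bar\rho$, and $\rho_z=\bar\rho+zh$ for $0\le z\le1$. Let $F(z)>0$ be the probability that $d$ samples from $\rho_z$ meet every line of $\cC$. It suffices to bound $F(1)$, and we do so by a Taylor expansion of $\log F$.

Under $\bar\rho$ the two coordinates are independent. Lemma~\ref{drop}, \eqref{tbound} and the choice of $\beta$ give
\begin{equation}\label{F0}
\log F(0)\le2\log P_0+(1+o(1))te^{-L}\le2\log P_0+(1-\beta)D+O(L^3)D_*.
\end{equation}

By the same independence, $F'(0)/F(0)=d\sum_{i,j}h_{ij}a_ia'_j$. Here $a_i$ is the factor by which the probability of meeting all rows of $\cC$ changes when the first sample is conditioned to lie in row $i$, and $a'_j$ is defined likewise for columns. We can write $a_i=a-\alpha\one\{\text{row }i\text{ is discarded}\}$. The number $\alpha$ is the probability that a given row of $\cC$ is the only one missed by $d-1$ samples, divided by the probability that $d$ samples miss none; we take $\alpha=0$ if $\cC$ has no rows. By Lemma~\ref{miss}, $\alpha=O(Le^{-L})=O(L^2/k)$, and $0\le a\le1+\alpha$. The same holds for columns.

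Let $U$ and $U'$ be the unions of the discarded rows and of the discarded columns. By \eqref{phi} with $\epsilon=L^{-3}$,
\[ |h(U)|+|h(U')|\le\frac t{kL^3}+4L^3D_*. \]
Also $|h(U\cap U')|\le|h(U)|+t/k$. Since $h$ has total mass zero, these bounds and \eqref{tbound} give
\begin{equation}\label{F1}
\frac{|F'(0)|}{F(0)}\le O(L^3)\bigl(|h(U)|+|h(U')|\bigr)+O(L^5/k)|h(U\cap U')|\le o(1)D+O(L^6)D_*.
\end{equation}

For the second derivative, let $\cM$ be the set of lines of $\cC$ missed by $d-2$ samples from $\rho_z$. Then $F''(z)=d(d-1)\EE\Psi$, where $\Psi$ is the mass, under $h\otimes h$, of the pairs of points that together meet every line of $\cM$. If $|\cM|>4$ then $\Psi=0$. Otherwise, inclusion--exclusion gives
\[ \Psi=\sum_{\cM'\subseteq\cM}(-1)^{|\cM'|}h\Bigl(\bigcup\cM'\Bigr)^2=O\Bigl(\sum_{C\in\cM}h(C)^2+\sum_{\text{row }i,\ \text{column }j\,\in\,\cM}h_{ij}^2\Bigr). \]
A line $C\in\cC$ has $d\rho_z(C)\ge L-1$, and the union $Q$ of a row and a column of $\cC$ has $d\rho_z(Q)\ge(1+\beta)L-2$. So Lemma~\ref{miss} yields
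\[ \frac{F''(z)}{F(z)}\le O(d^2L^4e^{-L})\Bigl(\sum_{C\in\cC}h(C)^2+e^{-\beta L}\sum_{\text{row }i,\ \text{column }j\,\in\,\cC}h_{ij}^2\Bigr). \]
By \eqref{phi}, the first sum is at most $4D_*/k$. The second is at most $2D/k$, since its entries have $\rho_{ij}\le1/k$. As $d^2e^{-L}/k=O(L^3)$, we obtain
\begin{equation}\label{F2}
(\log F)''(z)\le\frac{F''(z)}{F(z)}\le O(L^7)D_*+o(1)D.
\end{equation}
Together, \eqref{F0}, \eqref{F1} and \eqref{F2} give $\log F(1)\le2\log P_0+(1-\beta+o(1))D+O(L^7)D_*$.
\end{proof}

{\bf The second moment.} Suppose first that $2k^2$ divides $n$. Let $X$ count the $k$-coupon colorings of the random configuration whose color classes have equal size.

Fix one of the $n^{-O(1)}k^n$ colorings with equal classes, and split each class into $k$ equal groups. Fill the rows of an array with independent uniform surjections $[d]\to[k]$. For the rows of one group, some vector of total color counts has probability at least $n^{-O(1)}$, and by symmetry so do its cyclic shifts. Prescribing the $k$ shifts to the $k$ groups of every class makes the type uniform. Thus at least $n^{-O(1)}(P_0k^d)^n$ arrays have uniform type and surjective rows. By \eqref{view},
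\[ \EE X\ge n^{-O(1)}(kP_0)^n. \]

A pair of colorings with equal classes is a labeling by $[k]^2$ whose empirical distribution $\rho$ has uniform marginals. Let $(\rho_a)$ be a family as in Lemma~\ref{types}, and put $I=\sum_a\rho(a)D(\rho_a\|\rho)$. Then $\sum_a\rho(a)D(\rho_a)=D(\rho)+I$. Also $\sum_a\rho(a)D_*(\rho_a)\le2I$, because passing to a marginal does not increase relative entropy. By Lemmas~\ref{types} and~\ref{overlap}, both colorings are coupon colorings with probability at most
\[ n^{O(1)}\sup_{I\ge0}\exp\Bigl(n\Bigl[2\log P_0+D(\rho)+O(L^7)I-\frac d2I\Bigr]\Bigr)=n^{O(1)}P_0^{2n}e^{nD(\rho)}. \]
There are $n^{O(1)}$ choices of $\rho$, and at most $k^{2n}e^{-nD(\rho)}$ pairs for each. So $\EE X^2\le n^{O(1)}(kP_0)^{2n}$, and $\PP(X>0)\ge(\EE X)^2/\EE X^2\ge n^{-O(1)}$.

For general $n$, let $Y$ be the minimum, over all $k$-colorings, of the number of vertices whose neighborhood lacks a color. Let $n'$ be the largest multiple of $2k^2$ not exceeding $n$. With probability at least $n^{-O(1)}$, the half-edges of the last $n-n'$ vertices are matched among themselves, and the rest is then a random configuration on $n'$ vertices. Hence $\PP(Y\le2k^2)\ge n^{-O(1)}$. Theorem~\ref{switch} applies to $Y$ with $c=4$. It shows first that $\EE Y=o(n^{2/3})$, and then that $Y\le n^{2/3}$ with probability tending to $1$.

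\medskip
{\bf Repairing the coloring.} Let $G$ be a $d$-regular graph with $Y\le n^{2/3}$ that satisfies the conclusion of Theorem~\ref{expand}. Fix a $k$-coloring attaining $Y$, and let $B_0$ be the set of vertices whose neighborhood lacks a color. Starting from $B=B_0$, repeatedly add to $B$ a vertex with at least four neighbors in $\Gamma(B)$. After $i$ additions, $|\Gamma(B)|\le d|B|-4i$. By expansion, the process stops after at most $3|B_0|$ additions.

The set $B'=\Gamma(\Gamma(B))$ contains $B$ and has $o(n)$ vertices. By expansion and Hall's theorem, there are pairwise disjoint sets $A_v\subseteq\Gamma(v)$ of size $d-3$, one for each $v\in B'$. For $v\in B$, recolor $A_v$ so that it contains every color of $[k-6]$. This does not affect the neighborhood of any vertex outside $B'$.

A vertex $v\in B'\setminus B$ has lost at most three colors. Its set $A_v$ is untouched, and contains at least three vertices with colors outside $[k-6]$. Use these to restore the lost colors of $[k-6]$. Now every neighborhood contains all of $[k-6]$, so $\chi_c(G)\ge k-6$. \qed

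\section{Proof of Theorem \ref{hyper}}\label{sec:hyper}

We first construct one random transversal by a local rule, and then use the local lemma to pack many of them. Distances in a hypergraph are measured in the graph that joins two vertices when they share an edge. Throughout this section $\Delta$ is large, and
\[ \ell=\log\Delta,\qquad u=\log\ell,\qquad g=\log u,\qquad m=u/g^9,\qquad L_0=\ell-\log m+11. \]
Note that $L_0+5\le L(\Delta)\le\ell$.

\begin{proposition}\label{local}
Let $b\ge1$, and let $H$ be a $b$-uniform hypergraph of maximum degree at most $\Delta$. There is a random transversal $S$ of $H$ with $\PP(x\in S)\le L_0/b$ for every vertex $x$. It is a function of independent variables attached to the vertices, and whether $x\in S$ depends only on the variables within distance four of $x$.
\end{proposition}

Here is the idea. A random set that meets each edge $\ell-\log m$ times on average leaves about $m$ edges unmet at each vertex. We must deal with these at an extra cost of $O(1)$ rather than $\log m$. Edges with tiny intersections survive almost independently. An unmet edge then contains vertices lying in unusually many other unmet edges, and the third round below selects such vertices. That small intersections allow cheaper covers is known from the semirandom method; see Alon, Bollob\'as, Kim and Vu~\cite{ABKV}.

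The obstacle is that edges with large intersections tend to survive together. The second round removes such clusters. It raises the sampling rate where the normalized number of surviving edges has grown, and lowers it where that number has fallen, which costs nothing in expectation.

Let $V$ be the vertex set. For $A\subseteq V$, write $\mu(A)=|A|/b$ and $\int_A\phi=b^{-1}\sum_{x\in A}\phi(x)$, so that every edge has measure $1$. Set
\begin{gather*}
K=4g,\qquad B=g^4m,\qquad s=BK,\qquad T=\ell-s-\log m,\\
\Lambda=g(1+u),\qquad R=\lceil u/g^2\rceil,\qquad\gamma=u^4,\qquad a=\ell^{-1/2}.
\end{gather*}
Both $e^s$ and $\gamma^R$ are $\ell^{o(1)}$. For $1\le j\le R$ define
\[ t_j=T-\gamma^{R-j}\sqrt\ell,\qquad a_j=\frac1{(\gamma-1)(T-t_j)}, \]
and let $t_{R+1}=T$. Then $0<t_1<\dots<t_{R+1}$, and
\begin{equation}\label{scales}
1/\ell\le a_1<\dots<a_R\le a,\qquad t_{j+1}-t_j=1/a_{j+1}\quad(j<R).
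\end{equation}

\medskip
{\bf First round.} Give each vertex an independent Poisson clock of rate $1/b$, and let $S_1$ be the set of vertices whose clock rings by time $T$. Let $(\cF_t)_{0\le t\le T}$ be the filtration of the clocks. An edge $F$ is \emph{alive} until a clock in it rings. Put
\[ w_F(t)=\frac{e^t}\Delta\one\{F\text{ is alive at time }t\},\qquad W_x(t)=\sum_{F\ni x}w_F(t),\qquad Y_x(t)=\min\Bigl(\ell,\ \sup_{t'\le t}W_x(t')\Bigr). \]
Each $w_F$ is a martingale with no upward jumps, $W_x(0)\le1$, and $Y_x$ is continuous. Define stopping times
\[ \sigma_F=\inf\Bigl\{t\le T:\int_FY(t)\ge\Lambda\Bigr\},\qquad\tau_x=\inf\Bigl\{t\le T:\sum_{F\ni x}w_F(t\wedge\sigma_F)\ge K\Bigr\}, \]
with $\inf\emptyset=\infty$. For $x\in F$ put
\[ \tau_{F,x}=\sigma_F\wedge\tau_x,\qquad v_{F,x}(t)=w_F(t\wedge\tau_{F,x}),\qquad M_x(t)=\sum_{F\ni x}v_{F,x}(t). \]
Then $M_x$ is a martingale with values in $[0,K]$, and $\int_FY(t)\le\Lambda$ whenever $t\le\sigma_F$. Doob's inequality gives
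\begin{equation}\label{doob}
\EE Y_x(T)\le1+u,\qquad\PP(\tau_x\le T)\le1/K.
\end{equation}

\medskip
{\bf Second round.} Let
\[ \lambda(x)=s+\frac BR\sum_{j=1}^R\bigl(M_x(T)-M_x(t_j)\bigr), \]
so that $0\le\lambda(x)\le2s$ and $\EE\lambda(x)=s$. Given the first round, put each $x$ in $S_2$ independently with probability $1-e^{-\lambda(x)/b}$.

Fix an edge $E$. Let $\PP_E$ and $\EE_E$ refer to the first round conditioned on $E$ being alive at time $T$. This is the same as switching off the clocks in $E$. Put $\rho_F=\mu(E\cap F)$ and, integrating over $x$,
\[ U_F(t)=\int_{E\cap F}v_{F,x}(t),\qquad A_F(t)=\int_{E\cap F}v_{F,x}(t)\one\{t<\tau_{F,x}\},\qquad\eta=\sum_{F:\,\rho_F\ge a}A_F(T). \]
Thus $\eta$ measures the surviving edges that have large intersection with $E$. The difference $U_F-A_F$ is nonnegative and nondecreasing, and $\sum_FU_F(t)=\int_EM(t)\le K$.

\begin{lemma}\label{second}
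There is a function $Z$ of the first round such that $\int_E\lambda\ge s+B\eta-Z$ and $\EE_Ee^{(g+1)Z}\le2$.
\end{lemma}

\begin{proof}
For each $j$, split the edges according to whether $\rho_F\ge a_j$, and let
\[ X_j=\sum_{F:\,\rho_F\ge a_j}A_F(t_j),\qquad\xi_j=\sum_{F:\,\rho_F<a_j}\bigl(U_F(T)-U_F(t_j)\bigr). \]
Since $U_F-A_F$ is nondecreasing and $a_j\le a$, we have $\int_E(M(T)-M(t_j))\ge\eta-X_j+\xi_j$. So the first assertion holds with $Z=\frac BR(X-\xi)$, where $X=\sum_jX_j$ and $\xi=\sum_j\xi_j$. We show that
\begin{equation}\label{moments}
\EE_Ee^{X/(4K)}\le2\qquad\text{and}\qquad\EE_Ee^{-\xi/K}\le2.
\end{equation}
As $(g+1)B/R\le1/(8K)$, the lemma then follows from the Cauchy--Schwarz and Jensen inequalities.

\smallskip
\emph{Large intersections.} Fix $i\le R$, an edge $F$ and $x\in E\cap F$. Under $\PP_E$ the edge $F$ is hit at rate $1-\rho_F$, so $Q(t)=v_{F,x}(t)e^{-\rho_F(t\wedge\tau_{F,x})}$ is a martingale. Let $J$ be the set of $j\in\{i,\dots,R\}$ with $a_j\le\rho_F$ and $t_j<\tau_{F,x}$. This set is an interval, and by \eqref{scales} consecutive members satisfy $\rho_F(t_{j+1}-t_j)\ge1$. Hence $\sum_{j\in J}e^{\rho_Ft_j}\le2e^{\rho_F(T\wedge\tau_{F,x})}$. The event $j\in J$ lies in $\cF_{t_j}$, so
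\[ \EE_E\Bigl[\sum_{j\in J}v_{F,x}(t_j)\Bigm|\cF_{t_i}\Bigr]=\EE_E\Bigl[Q(T)\sum_{j\in J}e^{\rho_Ft_j}\Bigm|\cF_{t_i}\Bigr]\le2\,\EE_E[v_{F,x}(T)\mid\cF_{t_i}]. \]
Integrating over $x$ and summing over $F$ gives $\EE_E[\sum_{j\ge i}X_j\mid\cF_{t_i}]\le2K$ for every $i$. As in Khas'minskii's lemma, successive conditioning now gives
\[ \EE_EX^n\le n!\sum_{j_1\le\dots\le j_n}\EE_E[X_{j_1}\cdots X_{j_n}]\le n!\,(2K)^n. \]
This proves the first bound in \eqref{moments}.

\smallskip
\emph{Small intersections.} Let $\xi(t)=\sum_{j:\,t_j\le t}\sum_{F:\,\rho_F<a_j}(U_F(t)-U_F(t_j))$, so that $\xi(T)=\xi$. Put
\[ \delta_j(t,y)=\sum_{F\ni y:\,\rho_F<a_j}A_F(t-),\qquad\delta(t,y)=\sum_{j:\,t_j<t}\delta_j(t,y). \]
The process $\xi(t)$ drops by $\delta(t,y)$ when the clock at $y$ rings, and otherwise grows at rate $\int_V\delta(t,\cdot)$. Under $\PP_E$ each clock has rate $1/b$ or $0$. So, with $\psi(z)=e^z-1-z$, the process
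\[ \exp\Bigl(-\frac{\xi(t)}K-\int_0^t\int_V\psi\bigl(\delta(t',\cdot)/K\bigr)\,dt'\Bigr) \]
is a supermartingale. It suffices to show that the double integral is always $o(1)$.

Since $A_F\le\rho_Fw_F$ and $a_j\ell\ge1$, we have $\delta_j(t,y)\le\min(K,a_jW_y(t-))\le Ka_jY_y(t)$. Moreover, $A_F(t-)>0$ implies $t\le\sigma_F$. Therefore
\begin{equation}\label{square}
\int_V\delta_j(t,\cdot)^2\le Ka_j\sum_FA_F(t-)\int_FY(t)\le K^2\Lambda a_j.
\end{equation}
For $t_i<t\le t_{i+1}$ we claim that, at every $y$,
\[ \psi(\delta/K)\le\sum_{j\le i}e^{i-j+2}(R\delta_j/K)^2. \]
If $\delta_j\le K/R$ for all $j\le i$, this follows from $\psi(z)\le z^2$ on $[0,1]$. Otherwise take the least $j$ with $\delta_j>K/R$. Then $\delta/K\le i-j+2$, and the $j$th term alone is at least $e^{\delta/K}$. This proves the claim.

By \eqref{square} and the identity $a_j(T-t_i)=\gamma^{j-i}/(\gamma-1)$, the double integral is at most
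\[ \sum_{i=1}^R\frac{e^2R^2\Lambda}{\gamma-1}\sum_{j\le i}(e/\gamma)^{i-j}=O(R^3\Lambda/\gamma)=O(g^{-5}). \]
This proves the second bound in \eqref{moments}.
\end{proof}

{\bf Third round.} Fix the outcome of the first round, and let $\EE_2$ denote expectation over $S_2$. An edge $F$ avoids $S_2$ with probability $p_F=\exp(-\int_F\lambda)$. Call $F$ \emph{tame} if it is alive at time $T$, $\sigma_F>T$, and $p_F\le e^{1-s}$. Let $\cA_x$ be the family of tame edges containing $x$ if $\tau_x>T$, and let $\cA_x=\emptyset$ otherwise.

Each $F\in\cA_x$ has $v_{F,x}(T)=e^{-s}/m$, and so $p_F\le em\,v_{F,x}(T)$. As $M_x(T)\le K$, it follows that
\begin{equation}\label{tame}
|\cA_x|\le N:=Kme^s=\ell^{o(1)},\qquad\sum_{F\in\cA_x}p_F\le emK.
\end{equation}
Call two edges \emph{far} if their intersection has measure less than $a$. For a family $\cB$, let $\alpha(\cB)$ be the largest number of pairwise far edges of $\cB$ that all avoid $S_2$. Put $\theta=g^2$ and
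\[ \nu(x)=\frac{Y_x(T)}{1+u}+K\one\{\tau_x\le T\}+\frac{\theta^{\alpha(\cA_x)}}{\EE_2\theta^{\alpha(\cA_x)}}. \]
By \eqref{doob}, the expectation of $\nu(x)$ over both rounds is at most $3$. Given the first two rounds, put each $x$ in $S_3$ independently with probability $1-e^{-\nu(x)/b}$.

\begin{lemma}\label{add}
If $\cB\subseteq\cB'\subseteq\cA_x$ and $z\ge1$, then
\[ \EE_2z^{\alpha(\cB')}\le\exp\Bigl(2z\sum_{F\in\cB'\setminus\cB}p_F\Bigr)\EE_2z^{\alpha(\cB)}. \]
\end{lemma}

\begin{proof}
We may assume $\cB'=\cB\cup\{F\}$. Let $\alpha'$ be the largest number of pairwise far edges of $\cB$ that are far from $F$ and avoid $S_2\setminus F$. Then
\[ z^{\alpha(\cB')}\le z^{\alpha(\cB)}+z^{1+\alpha'}\one\{F\cap S_2=\emptyset\}, \]
and $\alpha'$ is independent of $S_2\cap F$. Given $S_2\setminus F$, fix a family attaining $\alpha'$. Its union meets $F$ in measure at most $Na$, so it avoids $S_2$ with probability at least $e^{-2sNa}\ge1/2$. Hence $\EE_2z^{\alpha'}\le2\EE_2z^{\alpha(\cB)}$, and $\EE_2z^{\alpha(\cB')}\le(1+2zp_F)\EE_2z^{\alpha(\cB)}$.
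\end{proof}

\begin{lemma}\label{third}
Suppose that after the first round $E$ is alive, $p_E\le e^{1-s}$ and $B\eta\le g$. Then, conditional on $E\cap S_2=\emptyset$, we have $\int_E\nu\ge g$ with probability at least $1-1/m$.
\end{lemma}

\begin{proof}
If $\sigma_E\le T$, the first term of $\nu$ already contributes at least $g$ to $\int_E\nu$. If $\tau_x\le T$ for at least a quarter of the vertices $x\in E$, the second term does. So we may assume that $E$ is tame, and that $E\in\cA_x$ for at least three quarters of the $x\in E$.

Let $\cB_x$ consist of the edges of $\cA_x$ that are far from $E$. Then
\[ \int_E\ \sum_{F\in\cA_x\setminus\cB_x}p_F\le em\eta\le e/g^3, \]
so the inner sum exceeds $4e/g^3$ for at most a quarter of the $x\in E$. By Lemma~\ref{add}, there is a set $E'\subseteq E$ with $\mu(E')\ge1/2$ such that each $x\in E'$ has $E\in\cA_x$ and $\EE_2\theta^{\alpha(\cA_x)}\le2\EE_2\theta^{\alpha(\cB_x)}$. If $E$ avoids $S_2$, then $\alpha(\cA_x)\ge\alpha(\cB_x)+1$ for $x\in E'$, and hence
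\[ \int_E\nu\ge\frac\theta2\,\Phi(S_2),\qquad\text{where}\quad\Phi(S_2)=\int_{E'}\frac{\theta^{\alpha(\cB_x)}}{\EE_2\theta^{\alpha(\cB_x)}}. \]
The function $\Phi$ is decreasing, and conditioning on $E\cap S_2=\emptyset$ amounts to replacing $S_2$ by $S_2\setminus E$. Since $\theta/8\ge g$, it suffices to show that, without conditioning, $\Phi\ge1/4$ with probability at least $1-1/m$. We have $\EE_2\Phi\ge1/2$, and we now bound the variance.

By Lemma~\ref{add} and \eqref{tame}, $\EE_2\theta^{2\alpha(\cB_x)}\le\exp(2e\theta^2mK)=\ell^{o(1)}$. Let $Q_y$ be the set of $x\in E'$ such that $y$ lies in an edge of $\cB_x$. Adding $y$ to $S_2$ changes $\Phi$ by at most $\int_{Q_y}\theta^{\alpha(\cB_x)}$. So Theorem~\ref{ES} and the Cauchy--Schwarz inequality give
\[ \operatorname{Var}\Phi\le2s\,\ell^{o(1)}\int_V\mu(Q_y)^2. \]
At time $T$, exactly $me^sW_y(T)$ edges through $y$ are alive, and each accounts for a part of $Q_y$ of measure less than $a$. Thus $\mu(Q_y)\le\min(1,ame^sW_y(T))\le ame^sY_y(T)$. Since tame edges have $\sigma_F>T$,
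\[ \int_V\mu(Q_y)^2\le ame^s\int_{E'}\sum_{F\in\cB_x}\int_FY(T)\le ame^sN\Lambda=\ell^{-1/2+o(1)}. \]
Hence $\operatorname{Var}\Phi\le\ell^{-1/2+o(1)}=o(1/m)$, and Chebyshev's inequality completes the proof.
\end{proof}

{\bf Last round, and proof of Proposition \ref{local}.} The edge $E$ avoids $S_1\cup S_2\cup S_3$ with probability $e^{-T}\EE_E[p_E\pi]$, where $\pi$ is the probability that $E$ avoids $S_3$, given the first round and that $E$ avoids $S_2$. By Lemma~\ref{second}, $p_E\le e^{-s-B\eta+Z}$. Recall that $e^{-g}=1/u\le1/m$. There are three cases.
\begin{itemize}
\item If $Z>1$, then $p_E\le e^{-s+Z}\le e^{-s}e^{(g+1)Z}/m$.
\item If $Z\le1$ and $B\eta>g$, then $p_E\le e^{1-s}/m$.
\item If $Z\le1$ and $B\eta\le g$, then $p_E\le e^{1-s}$, and Lemma~\ref{third} gives $\pi\le1/m+e^{-g}\le2/m$.
\end{itemize}
Since $\EE_Ee^{(g+1)Z}\le2$, the edge $E$ avoids $S_1\cup S_2\cup S_3$ with probability at most
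\[ (2+2e)e^{-T-s}/m\le8/\Delta. \]
Give the vertices independent uniform labels in $[0,1]$. From each edge that avoids $S_1\cup S_2\cup S_3$, put the vertex of least label into $S_4$. Then $\PP(x\in S_4)\le8/b$. The set $S=S_1\cup S_2\cup S_3\cup S_4$ is a transversal, and
\[ \PP(x\in S)\le(T+s+3+8)/b=L_0/b. \]

Attach to each vertex its clock, its label, and two uniform variables for the second and third rounds. Then $Y_x$ depends only on the variables within distance one of $x$. The corresponding distance is two for $\tau_x$ and $\lambda(x)$, three for $\nu(x)$, and four for the event $x\in S$. \qed

\medskip
{\bf Proof of Theorem \ref{hyper}.1.} Take an optimal fractional transversal with rational weights $z_x$ of common denominator $b$. Replace each vertex $x$ by $bz_x$ copies, and shrink each enlarged edge to exactly $b$ vertices. The new hypergraph has $b\tau^*(H)$ vertices. By Proposition~\ref{local} it has a transversal of size at most $L_0\tau^*(H)$, and this projects to a transversal of $H$. \qed

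\medskip
{\bf Proof of Theorem \ref{hyper}.2.} We show by induction on the integer $r$ that a hypergraph of maximum degree at most $\Delta$, with all edges of size at least $r$, has at least $(r-\ell^{10})/(L_0+3)$ disjoint transversals. For $r\ge\ell^{11}$ this is at least $r/(L_0+5)$, as required.

We may assume that $r>\ell^{10}$ and, after shrinking edges, that the hypergraph is $r$-uniform. Put
\[ \epsilon=1/\ell,\qquad b=\lceil r^{1/3}\rceil,\qquad q=\lfloor(1-\epsilon)r/b\rfloor. \]
We apply the local lemma twice, with one bad event for each edge. Each time, the bad events have probability $\exp(-\Omega(r^{1/3}/\ell^2))$ and are mutually independent of all but $(r\Delta)^{O(1)}$ others. This suffices, because $\log(r\Delta)=o(r^{1/3}/\ell^2)$.

First assign the vertices independently and uniformly to parts $V_1,\dots,V_q$. For an edge $E$, each $|E\cap V_i|$ is binomial with mean between $b/(1-\epsilon)$ and $3b/2$. By the Chernoff bound and the local lemma, we can fix a partition with $b\le|E\cap V_i|\le3b$ for all $E$ and $i$.

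Next, shrink each $E\cap V_i$ to size $b$, and apply Proposition~\ref{local} independently in each part. This gives disjoint random transversals $S^{(i)}\subseteq V_i$ of the whole hypergraph. For an edge $E$, the sum $\sum_i|E\cap S^{(i)}|$ has independent terms in $[0,3b]$ and mean at most $rL_0/b$. It depends only on the variables within distance four of $E$. By the Chernoff bound and the local lemma, there is an outcome in which every edge satisfies
\[ \sum_{i=1}^q|E\cap S^{(i)}|\le(1+\epsilon)rL_0/b\le(1+3\epsilon)qL_0\le q(L_0+3). \]
Delete these $q$ transversals. Every edge retains at least $r-q(L_0+3)>0$ vertices, and the induction hypothesis supplies the remaining transversals. \qed

\section{Concluding Remarks}

$\bullet$ Let $f(d)$ be the maximum of $d/\chi_c(G)$ over $d$-regular graphs $G$. Theorems~\ref{main} and~\ref{example} give
\[ (1-o(1))\log\log\log d\le\log d-f(d)\le(1+o(1))\log\log d. \]
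We were not able to close this gap. The natural question is whether $f(d)=\log d-(1+o(1))\log\log d$. Our argument stops where it does because the variance bound in Lemma~\ref{third} loses a factor exponential in $m$ and gains only a power of $\log\Delta$.

\bigskip

$\bullet$ Theorem~\ref{hyper} applies equally to closed neighborhoods and to irregular graphs. A graph with maximum degree at most $\Delta$ and minimum degree $r\ge(\log\Delta)^{11}$, where $\Delta$ is large, has coupon coloring number at least $r/L(\Delta)$ and domatic number at least $(r+1)/L(\Delta+1)$. We have not optimized the exponent $11$.

\end{document}
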